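\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Qbar{\overline{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\fa{{\mathfrak a}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\fQ{{\mathfrak Q}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Ideals of degree one and groups of finite rank]{Ideals of degree one, groups of finite rank, and a square root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin and McKinnon showed that if $u$ is an $S$-unit of a fixed number field $k$, lying outside certain cosets, then primes of residue degree greater than one account for a vanishing proportion of the height of a polynomial value $f(u)$. We prove this for $u$ in any subgroup of $\Qbar^*$ of finite rank, uniformly over the fields $k(u)$, whose degrees may be unbounded. For values of $f$ at roots of unity, and for the numbers $a^n-1$, we replace the bound $\epsilon h$ by an effective bound $O(h^{1/2+\epsilon})$. We also give analogues for elliptic curves.
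\end{abstract}

\maketitle

\section{Introduction}

A prime ideal of residue degree greater than one above $p$ should divide a random algebraic integer with probability at most $p^{-2}$. Since $\sum p^{-2}\log p$ converges, one expects such primes to make up very little of a typical factorization. Levin and McKinnon \cite[Theorem 2.1]{LM} confirmed this for the values of a polynomial at the $S$-units $u$ of a fixed number field $k$. Outside a finite set and finitely many cosets, these primes contribute at most $\epsilon h(u)$ to the logarithmic height of $f(u)$.

We strengthen their theorem in two directions. In Theorem~\ref{main}, $u$ ranges over any subgroup of $\Qbar^*$ of finite rank, residue degrees are measured in $k(u)$, and one constant serves for all these fields. When $u$ and any one root of $f$ are confined to a group of rank one, the same theorem gives an effective bound of about the square root of the height. The saving comes from Theorem~\ref{power}, a bound for $a^n-1$ that is uniform over all algebraic numbers $a$ of a given degree. Theorem~\ref{typical} gives the best possible bound for almost all $n$, provided that $a$ is nondegenerate and has norm different from $\pm1$. Elliptic curves are treated in Section~\ref{ell}.

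The proof in \cite{LM} rests on an inequality of Corvaja and Zannier \cite{CZ} for greatest common divisors, which extends \cite{BCZ}. Levin has since proved such inequalities for tori of any dimension \cite{Le1} and for abelian surfaces \cite{Le2}. Effective proofs of Vojta's Conjecture for points of bounded degree have also just been announced (see the introduction of \cite{Le2}); we do not use them. All of these statements concern bounded degree and have error term $\epsilon h$. Our additional ingredient is that an automorphism fixing a prime acts on the relations that hold modulo that prime. The relations therefore form an ideal in a group ring, and there are very few such ideals. The closest earlier arguments we know are those of Bilu, Hong and Luca \cite{BHL} and Hong \cite{Ho}. For quadratic $a$, they use the congruence $p^2\equiv1\pmod n$ and the quotient of $a$ by its conjugate to control the small inert primes dividing $a^n-1$.

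We do not obtain a power saving for general groups of rank at least two. There our proof still uses \cite{CZ}, and does not give an effective constant.

\section{Main Theorem}

Suppose that $f(0)=1$. A root $\beta$ of $f$ then contributes to $f(u)$ the factor $1-w$, where $w=u/\beta$. Since $(1-w)^2/w=w+w^{-1}-2$, this factor essentially comes from the field $\Q(w+w^{-1})$. If that field does not contain $k(u)$, there is no reason for its prime divisors to have degree one in $k(u)$. We will show that there is no other obstruction. Our notation is the following.

\medskip
\noindent
\begin{tabular}{lp{4in}}
$k$ & A number field\\
$f(x)$ & A nonconstant polynomial in $k[x]$ with $f(0)=1$\\
$\beta_1,\ldots,\beta_r$ & The roots of $f$, with multiplicity\\
$\Gamma$ & A subgroup of $\Qbar^*$ of finite rank $\dim_\Q(\Gamma\otimes\Q)$\\
$\mu$ & The group of all roots of unity\\
$\ord^+_\fp(x)$ & $\max\{0,\ord_\fp(x)\}$\\
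$J_F(x)$ & The product of $\fp^{\ord^+_\fp(x)}$ over the primes $\fp$ of the number field $F$ of residue degree greater than one over $\Q$\\
$N(I)$ & The absolute norm of an ideal $I$\\
$H(x)$, $h(x)$ & The absolute Weil height of $x$ and its logarithm\\
$m(x)$ & $[\Q(x):\Q]\,h(x)$\\
$M(u)$ & $\prod_{i=1}^r H(u/\beta_i)^{[k(u):\Q]}$
\end{tabular}
\medskip

\begin{thm}\label{main}
Let $\epsilon>0$. There is a constant $C=C(k,f,\Gamma,\epsilon)$ such that every $u\in\Gamma$ with $f(u)\neq0$ satisfies at least one of the following:
\begin{enumerate}
\item $N(J_{k(u)}(f(u)))\leq C\,M(u)^{\epsilon}$;
\item for some $i$, the field $\Q(u/\beta_i+\beta_i/u)$ does not contain $k(u)$.
\end{enumerate}
If each of the groups $\langle\Gamma,\beta_i\rangle$ has rank at most one, then {\rm(a)} may be replaced by
\[
\log N(J_{k(u)}(f(u)))\leq C\,(\log M(u))^{1/2+\epsilon},
\]
with $C$ effectively computable.
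\end{thm}

We have $\log M(u)=[k(u):\Q]\,(h(f(u))+O(1))$, so $M(u)$ is a version of the height of $f(u)$ relative to $k(u)$. The last assertion applies to every $f$ when $\Gamma=\mu$.

To compare with \cite{LM}, take $\Gamma=\cO_{k,S}^*$. Then $k(u)=k$, and dividing a polynomial by its nonzero constant term changes $N(J_k(f(u)))$ by a bounded factor. Condition (b) says that $\sigma(u/\beta_i)=(u/\beta_i)^{\pm1}$ for some embedding $\sigma$ of $k(\beta_i)$ in $\Qbar$ that is not the identity on $k$. For each choice of $i$, $\sigma$ and the sign, the solutions, if any, form a coset of $\{u\in\cO_{k,S}^*:\sigma(u)=u^{\pm1}\}$. We thus recover the estimate of \cite{LM}, with explicit equations for the exceptional cosets.

Theorem~\ref{main} will follow from a statement with no exceptional set. For a set $\Sigma$ of primes of a number field $F$ and $x\in F^*$, put
\[
h_\Sigma(x)=\frac1{[F:\Q]}\sum_{\fp\in\Sigma}\ord^+_\fp(x)\log N(\fp).
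\]
We also write $\Sigma$ for the set of primes above $\Sigma$ in a finite extension of $F$; this does not change $h_\Sigma(x)$. Note that $h_\Sigma(xy)\leq h_\Sigma(x)+h_\Sigma(y)$, that $h_\Sigma(x)\leq h(x)$, and that $h(x-1)\leq h(x)+\log2$. For $w\neq0,1$, let $\Delta(w)$ be the set of primes of $\Q(w+w^{-1})$ of residue degree greater than one, and put
\[
B(w)=[\Q(w):\Q]\,h_{\Delta(w)}(w-1).
\]

\begin{thm}\label{noexc}
Let $\epsilon>0$. There is a constant $C=C(\Gamma,\epsilon)$ such that
\[
B(w)\leq\epsilon\,m(w)+C\qquad\text{for all }w\in\Gamma\setminus\{1\}.
\]
If $\Gamma$ has rank at most one, then $B(w)\leq C\,m(w)^{1/2+\epsilon}$, with $C$ effectively computable.
\end{thm}

Here ``effectively'' means in terms of $\epsilon$ and an element of $\Gamma$ of infinite order, if there is one.

The argument of \cite{LM} applies \cite{CZ} once for each element of a Galois group, so it gives no uniform bound when the field varies. We will instead take norms down to a fixed field. This alone is not enough. If $w$ is $a$ times a root of unity of order $n$, then $m(w)$ has the order of $\varphi(n)$, while \cite{CZ} applied to $a^n-1$ gives only $o(n)$, and $\liminf\varphi(n)/n=0$. The next theorem closes the gap. For an automorphism $\sigma$ of a number field $L$, let $\Sigma_\sigma$ be the set of primes $\fP$ of $L$ with $\sigma(\fP)=\fP$.

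\begin{thm}\label{power}
Let $L/\Q$ be Galois of degree $d$, and let $\sigma\in\Gal(L/\Q)$. Let $a\in L^*\setminus\mu$, and let $\rho$ be the rank of the group generated by the numbers $\sigma^i(a)$. Then for all $n\geq1$ and $\epsilon>0$,
\[
h_{\Sigma_\sigma}(a^n-1)\leq C\,n^{1/\rho+\epsilon}\,h(a),
\]
where $C$ is effectively computable in terms of $d$ and $\epsilon$ alone.
\end{thm}

We prove the three theorems in reverse order, beginning with a count of ideals.

\begin{lem}\label{ideals}
Let $A$ be an order in a finite product of number fields. The number of ideals of $A$ containing a positive integer $n$ is $O_{A,\epsilon}(n^\epsilon)$, with an effective constant.
\end{lem}

\begin{proof}
Let $A'$ be the maximal order, $t$ its rank over $\Z$, and $c=[A':A]$. By unique factorization, the number of ideals of $A'$ containing $n$ is at most $\prod_p(1+\ord_p(n))^t=O(n^\epsilon)$. An ideal $\fa$ of $A$ containing $n$ generates such an ideal $\fa'=\fa A'$, and $c\fa'\subset\fa\subset\fa'$. So the number of $\fa$ with a given $\fa'$ is at most the number of subgroups of $(\Z/c\Z)^t$.
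\end{proof}

\begin{proof}[Proof of Theorem~\ref{power}]
Let $t$ be the order of $\sigma$. The ring $A=\Z[X]/(X^t-1)$ acts on $L^*$ with $X$ acting as $\sigma$, and we write the action as $x\mapsto x^g$. The class of $a$ in $L^*\otimes\Q$ generates a cyclic $\Q[X]$-module of dimension $\rho$. Hence $a,\sigma(a),\ldots,\sigma^{\rho-1}(a)$ are multiplicatively independent.

Let $\mathcal I$ be the set of ideals of $A$ that contain $n$ and have index at most $n$. We find a short element in each by the box principle, as in \cite{Ma}. There are more than $n$ polynomials of degree less than $\rho$ with integer coefficients in $[0,n^{1/\rho}]$. So each $\fa\in\mathcal I$ contains a nonzero polynomial $g(\fa)$ of degree less than $\rho$ whose coefficients have absolute value at most $n^{1/\rho}$. Then
\begin{equation}\label{short}
a^{g(\fa)}\neq1,\qquad h(a^{g(\fa)}-1)\leq\rho\,n^{1/\rho}h(a)+\log2 .
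\end{equation}

Let $\fP\in\Sigma_\sigma$, and suppose that $s=\ord_\fP(a^n-1)>2\ord_\fP(n)$. Then $a$ is a unit at $\fP$, and Hensel's lemma gives an element $\eta$ of the completion $L_\fP$ with
\begin{equation}\label{hensel}
\eta^n=1,\qquad \ord_\fP(a/\eta-1)\geq s-\ord_\fP(n).
\end{equation}
Since $\sigma$ fixes $\fP$, it extends to an automorphism of $L_\fP$ preserving the valuation. The annihilator $\fa$ of $\eta$ in $A$ is an ideal containing $n$. The quotient $A/\fa$ is isomorphic to a group of $n$th roots of unity in a field, so $\fa\in\mathcal I$. As $a^{g(\fa)}=(a/\eta)^{g(\fa)}$, we get $\ord_\fP(a^{g(\fa)}-1)\geq s-\ord_\fP(n)$.

It follows that every $\fP\in\Sigma_\sigma$ satisfies
\[
\ord^+_\fP(a^n-1)\leq2\ord_\fP(n)+\sum_{\fa\in\mathcal I}\ord_\fP^+(a^{g(\fa)}-1).
\]
Summing over $\fP$ and using \eqref{short}, we obtain
\[
h_{\Sigma_\sigma}(a^n-1)\leq2\log n+|\mathcal I|\,\bigl(\rho\,n^{1/\rho}h(a)+\log2\bigr).
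\]
The theorem follows from Lemma~\ref{ideals}, since $\rho\leq t\leq d$ and $h(a)$ has an effective positive lower bound in terms of $d$.
\end{proof}

We keep the Galois field $L$ of degree $d$. Let $\Sigma_0$ be the set of primes of $L$ that divide $2$ or are ramified over $\Q$. For $b\in L^*\setminus\mu$, put
\[
\Sigma(b)=\bigcup_{\sigma(b)\notin\{b,b^{-1}\}}\Sigma_\sigma,\qquad
\Theta(b)=h_{\Sigma_0\cup\Sigma(b)}(b-1).
\]
If $\fP\notin\Sigma(b)$ lies above $p$, then its decomposition group fixes $b+b^{-1}$, so $b+b^{-1}$ lies in $\Q_p\subset L_\fP$. In particular, $\Delta(b)\subset\Sigma(b)$.

We will need the following case of \cite[Proposition 4]{CZ}; see also \cite[Lemma 2.2]{LM}. Let $S$ be a finite Galois-stable set of places of $L$ containing the archimedean ones.

\begin{lem}[Corvaja, Zannier]\label{cz}
Let $\epsilon>0$. The pairs $(x,y)$ of $S$-units of $L$ with $x,y\neq1$ and
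\[
\frac1d\sum_\fP\min\{\ord_\fP^+(x-1),\ord_\fP^+(y-1)\}\log N(\fP)>\epsilon\max\{h(x),h(y)\}
\]
lie on finitely many curves $x^iy^j=c$ with $(i,j)\neq(0,0)$.
\end{lem}

\begin{lem}\label{theta}
Let $\epsilon>0$.
\begin{enumerate}
\item For $a\in L^*\setminus\mu$ and $n\geq1$ we have, with effective constants,
\[
h_{\Sigma(a^n)}(a^n-1)\ll_{d,\epsilon}n^{1/2+\epsilon}h(a),\qquad
\Theta(a^n)\ll_{L,\epsilon}n^{1/2+\epsilon}h(a).
\]
\item For $b\in\cO_{L,S}^*\setminus\mu$ we have $\Theta(b)\leq\epsilon h(b)+O_{L,S,\epsilon}(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b\in L^*\setminus\mu$ and $\sigma(b)\notin\{b,b^{-1}\}$. At each $\fP\in\Sigma_\sigma$, the numbers $b-1$ and $\sigma(b)-1$ have the same valuation. Hence, for all integers $i,j$,
\begin{equation}\label{relation}
h_{\Sigma_\sigma}(b-1)\leq h(c-1)\qquad\text{if }c=b^i\sigma(b)^j\neq1 .
\end{equation}
Suppose that $b$ and $\sigma(b)$ are multiplicatively dependent. They have the same positive height, so one of $\sigma(b)b^{\pm1}$ is a root of unity, and it is not $1$. Then \eqref{relation} gives $h_{\Sigma_\sigma}(b-1)\leq\log2$. So in both parts we need only consider $\Sigma_0$ and those $\sigma$ for which $b$ and $\sigma(b)$ are independent.

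(a) Take $b=a^n$. For the remaining $\sigma$, Theorem~\ref{power} applies with $\rho\geq2$, which proves the first bound. Let $W_\fP$ be the number of roots of unity in $L_\fP$. The construction \eqref{hensel} works at any prime, and shows that
\begin{equation}\label{fixed}
\ord^+_\fP(a^n-1)\leq2\ord_\fP(n)+\ord^+_\fP(a^{W_\fP}-1).
\end{equation}
Thus $h_{\Sigma_0}(a^n-1)\ll_L h(a)+\log n$, and the second bound follows.

(b) For the remaining $\sigma$, Lemma~\ref{cz} shows that either $h_{\Sigma_\sigma}(b-1)\leq\epsilon h(b)$, or $(b,\sigma(b))$ lies on one of finitely many curves $x^iy^j=c$. In the second case $c\neq1$ by independence, so \eqref{relation} gives a bound independent of $b$. Roth's theorem gives $h_{\Sigma_0}(b-1)\leq\epsilon h(b)+O(1)$ for $S$-units $b$; see \cite[Lemma 2.7]{LM}. Now add these bounds and rescale $\epsilon$.
\end{proof}

Two more lemmas let us pass from $L(w)$ down to $L$. The first shows that $L(w)$ has large degree. It is a form of Schinzel's theorem on abelian binomials \cite{Sc}, and we include the short proof.

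\begin{lem}\label{kummer}
Let $w\in\Qbar^*$ have finite order $q$ modulo $\mu L^*$. Write $w^q=\zeta a$, in any way, with $\zeta\in\mu$ and $a\in L^*$, and let $n$ be the order of $\zeta$. Then
\[
\varphi(n)h(a)\leq dW\,m(w),
\]
where $W$ is the number of roots of unity in $L$.
\end{lem}

\begin{proof}
Let $D=[L(\mu,w):L(\mu)]$. The conjugates of $w$ over $L$ lie in $\mu w$, so taking the norm shows that $z=w^D$ lies in $L(\mu)$. Choose $e\geq1$ with $z^e\in L$. For $g\in G=\Gal(L(\mu)/L)$, the number $c_g=g(z)/z$ is an $e$th root of unity.

Suppose that $g'\in G$ raises $e$th roots of unity to the power $j$. Since $G$ is abelian, comparing $gg'(z)$ with $g'g(z)$ gives $c_g^{\,j-1}=g(c_{g'})/c_{g'}$ for all $g\in G$. That is, $z^{j-1}/c_{g'}\in L$. So the order $q'$ of $z$ modulo $\mu L^*$ divides $e$ and every such $j-1$. Hence $G$ fixes the $q'$th roots of unity, and $q\leq Dq'\leq DW$.

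As $\zeta\in L(w)$, we conclude that
\[
d\,[\Q(w):\Q]\geq[L(w):L(\zeta)]\,[L(\zeta):\Q]\geq D\varphi(n)\geq q\varphi(n)/W .
\]
Multiplying by $h(w)=h(a)/q$ finishes the proof.
\end{proof}

The second lemma shows that extracting roots does not create residue degree. It must allow $p$ to divide the exponent, since the exponent can be divisible by every prime that we are trying to control. For basic facts on formal groups, see \cite[Chapter IV]{Si}.

\begin{lem}\label{local}
Let $p$ be odd and let $F/\Q_p$ be finite and unramified. Let $\cG$ be a one-dimensional commutative formal group of finite height over $\cO_F$ with $[-1](X)=-X$. Let $z\in\overline F$ have positive valuation, and let $y=[e](z)$ for some $e\geq1$. If $y^2\in F$ and $F(y)/F$ is unramified, then $F(z^2)/F$ is totally ramified.
\end{lem}

\begin{proof}
Only monomials of odd total degree occur in $\cG(X,Y)$. If $y\neq0$, write $y=p^j\theta$ with $\theta$ a unit. Then $\theta^2\in\cO_F^*$, so the formal group $\theta^{-1}\cG(\theta X,\theta Y)$ is defined over $\cO_F$. Passing to this group and to $z/\theta$, we may assume that $y\in F$. We show that $F(z)/F$ is then totally ramified.

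Suppose that $x$ has positive valuation and $[p](x)$ is a uniformizer of a finite extension $F'$ of $F$. By Weierstrass preparation, $x$ is a root of an Eisenstein polynomial over $F'$. So $F'(x)/F'$ is totally ramified, with uniformizer $x$. By iteration, it suffices to show that either $z\in F$, or some $[p^i](z)$ is a uniformizer of a totally ramified extension of $F$.

Multiplication by an integer prime to $p$ is an automorphism of $\cG$ over $\cO_F$. So there is a least $i\geq0$ with $y_0=[p^i](z)\in F$. We may assume that $i\geq1$ and that $y_0$ is not a uniformizer of $F$, so that $y_0\in p^2\cO_F$. The formal logarithm then shows that $y_0=[p](y_1)$ with $y_1\in p\cO_F$. Thus $[p^{i-1}](z)=\cG(y_1,x)$, where $[p](x)=0$, and $x\neq0$ by the minimality of $i$. Weierstrass preparation for $[p](X)/X$ shows that $x$ is a root of an Eisenstein polynomial over $F$ of degree at least $p-1\geq2$. So $F(x)/F$ is totally ramified with uniformizer $x$. Since $y_1$ has larger valuation than $x$, the element $\cG(y_1,x)$ is also a uniformizer of $F(x)$.
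\end{proof}

\begin{proof}[Proof of Theorem~\ref{noexc}]
If $w\neq1$ is a root of unity, then any prime of $\Q(w)$ dividing $w-1$ is totally ramified over $\Q$, and $B(w)=0$. So assume that $w\notin\mu$. Choose $L$ and $S$ as above so that each element of $\Gamma$ has a positive power in $\cO_{L,S}^*$. We claim that
\begin{equation}\label{descent}
B(w)\leq d\,\Theta(b)\qquad\text{whenever }b=w^e\in L,\ e\geq1 .
\end{equation}

Let $\fQ$ be a prime of $L(w)$ with $\ord_\fQ(w-1)>0$, lying above $\fP$ in $L$ and $p$ in $\Q$. Suppose that $\fP\notin\Sigma_0\cup\Sigma(b)$, and embed $L(w)$ in $\Qbar_p$ by means of $\fQ$. The map $x\mapsto(x-1)/(x+1)$ identifies the principal units with the points of the formal group $(X+Y)/(1+XY)$, which has height one. Moreover,
\[
\left(\frac{x-1}{x+1}\right)^2=\frac{x+x^{-1}-2}{x+x^{-1}+2}.
\]
Since $b+b^{-1}\in\Q_p$ and $L_\fP/\Q_p$ is unramified, Lemma~\ref{local} shows that $\Q_p(w+w^{-1})/\Q_p$ is totally ramified. Hence $\fQ\notin\Delta(w)$.

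So the primes $\fQ\in\Delta(w)$ dividing $w-1$ all lie above primes $\fP\in\Sigma_0\cup\Sigma(b)$ dividing $b-1$. For such a $\fP$, the minimal polynomial $\Psi$ of $w$ over $L$ divides $X^e-b$, and the quotient has $\fP$-integral coefficients. Also $w$ is integral above $\fP$. Therefore
\begin{align*}
\sum_{\fQ\mid\fP}\ord^+_\fQ(w-1)\log N(\fQ)&=\ord_\fP(\Psi(1))\log N(\fP)\\
&\leq\ord_\fP(b-1)\log N(\fP).
\end{align*}
Summing over $\fP$ gives $[L(w):\Q]\,h_{\Delta(w)}(w-1)\leq d\,\Theta(b)$, which proves \eqref{descent}.

Now write $w^q=\zeta a$ as in Lemma~\ref{kummer}, with $\zeta$ of order $n$. Then $a\in\cO_{L,S}^*\setminus\mu$ and $w^{qn}=a^n$, so
\begin{equation}\label{both}
B(w)\leq d\,\Theta(a^n),\qquad\varphi(n)h(a)\leq dW\,m(w).
\end{equation}
Let $\delta=\epsilon/(d^2W)$. By Lemma~\ref{theta}(a), $\Theta(a^n)\ll_L n^{3/4}h(a)$. So there is an $n_0=n_0(L,\delta)$ such that $\Theta(a^n)\leq\delta\varphi(n)h(a)$ for $n>n_0$. For $n\leq n_0$, Lemma~\ref{theta}(b), with $\delta/n_0$ in place of $\epsilon$, gives $\Theta(a^n)\leq\delta h(a)+O(1)$. In both cases \eqref{both} yields $B(w)\leq\epsilon\,m(w)+O(1)$.

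Finally, suppose that $\Gamma$ has rank one. The elements of $L^*$ with a positive power in $\Gamma$ form a subgroup of $\cO_{L,S}^*$ of rank one. It is generated by roots of unity and one further element $a_0$, which can be found by a search among elements of bounded height. Absorbing a root of unity into $\zeta$, we may take $a=a_0^{\pm j}$ with $j\geq1$. Then Lemma~\ref{theta}(a), applied to $a_0^{\pm1}$, and \eqref{both} give
\[
B(w)\ll(jn)^{(1+\epsilon)/2}\ll(j\varphi(n))^{1/2+\epsilon}\ll m(w)^{1/2+\epsilon},
\]
and all the constants are effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $w_i=u/\beta_i$ and $D=[k(u):\Q]$, so that $f(u)=\prod_i(1-w_i)$. If (b) fails, then for every $i$,
\[
k(u)\subset\Q(w_i+w_i^{-1})\subset\Q(w_i)\subset k(u,\beta_i).
\]
Thus $D\leq[\Q(w_i):\Q]\leq rD$, and every prime above a prime of $k(u)$ of degree greater than one belongs to $\Delta(w_i)$. Hence
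\[
\log N(J_{k(u)}(f(u)))\leq D\sum_ih_{\Delta(w_i)}(w_i-1)\leq\sum_iB(w_i),
\]
while $\sum_im(w_i)\leq r\log M(u)$. Now apply Theorem~\ref{noexc} to the groups $\langle\Gamma,\beta_i\rangle$.
\end{proof}

For the powers of a single number, the bound depends neither on a set $S$ nor on the field, except through its degree.

\begin{cor}\label{cyclic}
Let $a\in\Qbar^*\setminus\mu$, $k=\Q(a)$, $n\geq1$ and $\epsilon>0$. The following hold with an effectively computable constant $C$ depending only on $[k:\Q]$ and $\epsilon$.
\begin{enumerate}
\item If $k=\Q(a^n+a^{-n})$, then $\log N(J_k(a^n-1))\leq C\,n^{1/2+\epsilon}h(a)$.
\item If the conjugates of $a$ are multiplicatively independent, and $\Sigma$ is the set of primes of $k$ of residue degree at least $j$, then $h_\Sigma(a^n-1)\leq C\,n^{1/j+\epsilon}h(a)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $L$ be the Galois closure of $k$. Part (a) follows from Lemma~\ref{theta}(a), because $\Delta(a^n)\subset\Sigma(a^n)$. For (b), let $\sigma$ be a Frobenius element at a prime of $L$ above $\fp\in\Sigma$. The length of the orbit of $a$ under $\sigma$ is a multiple of the residue degree of $\fp$. So Theorem~\ref{power} applies to $\sigma$ with $\rho\geq j$, and we sum over all such $\sigma$.
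\end{proof}

The hypotheses of \cite[Corollary 2.3]{LM} say that $k=\Q(a^n+a^{-n})$ for all $n\geq1$, and the bound obtained there is $o(n)$ for fixed $a$. If $a$ does not have norm $\pm1$, we can go much further for most exponents.

\begin{thm}\label{typical}
Let $a\in k^*$ satisfy $N_{k/\Q}(a)\neq\pm1$ and $k=\Q(a^n)$ for all $n\geq1$.
\begin{enumerate}
\item $J_k(a^n-1)=J_k(a-1)$ for all sufficiently large primes $n$.
\item If $\psi(n)\to\infty$, however slowly, then $N(J_k(a^n-1))\leq\psi(n)$ for all $n$ in a set of natural density one.
\end{enumerate}
\end{thm}

For $k\neq\Q$ one cannot take $\psi$ constant, because any ideal prime to $a$ divides $a^n-1$ for all $n$ in some arithmetic progression.

\begin{proof}
Let $L$ be the Galois closure of $k$, of degree $d$. Let $\sigma\in\Gal(L/\Q)$ be nontrivial on $k$, of order $t$. The number $x_\sigma=\prod_{i=0}^{t-1}\sigma^i(a)$ does not have norm $\pm1$, so $x_\sigma\notin\mu$. By hypothesis $\sigma(a)/a\notin\mu$. Decomposing $\Q[X]/(X^t-1)$ into cyclotomic fields, we find a divisor $e>1$ of $t$ such that $y_\sigma=a^{(X^t-1)/\Phi_e(X)}\notin\mu$, where $\Phi_e$ is the cyclotomic polynomial. (For quadratic fields, compare \cite{Co,Ho}.)

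Let $\fp$ range over the primes of $k$ of degree greater than one at which $a$ is a unit. For each $\fp$, lying above $p$, choose a prime $\fP$ of $L$ above it and a Frobenius element $\sigma$ at $\fP$. Then $\sigma$ is nontrivial on $k$. Let $n_1=n_1(\fp)$ and $n_2=n_2(\fp)$ be the orders of $x_\sigma$ and $y_\sigma$ modulo $\fP$. Both are less than $p^d$, and both divide $n$ if $\fp$ divides $a^n-1$. Since $\sigma(x_\sigma)=x_\sigma$ and $y_\sigma^{\Phi_e(X)}=1$, we have $n_1\mid p-1$ and $n_2\mid\Phi_e(p)$. So $\gcd(n_1,n_2)$ divides $\Phi_e(1)$, and is at most $d$. Bounding the heights of $x_\sigma^j-1$ and $y_\sigma^j-1$ gives
\begin{equation}\label{count}
\sum_{\fp\,:\,n_i(\fp)=j}\log p\ll j\qquad(i=1,2).
\end{equation}

(a) If $n>d$ is prime and $\fp$ divides $a^n-1$, then $n_1=1$ or $n_2=1$. By \eqref{count}, $\fp$ lies in a fixed finite set. Once $n$ exceeds the norms of the primes in this set, $\ord^+_\fp(a^n-1)=\ord^+_\fp(a-1)$ for each of them. Since $J_k(a-1)$ divides $J_k(a^n-1)$, this proves (a).

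(b) We restrict the number of prime factors, as in Erd\H{o}s's work on the multiplication table. Let $\omega(n)$ be the number of primes dividing $n$, and $\omega(n,Y)$ the number of these that are at most $Y$. By the Tur\'an--Kubilius inequality, for $16\leq Y\leq Z$ there are $O(Z/\log\log Y)$ integers $n\leq Z$ with $\omega(n,Y)>1.05\log\log Y$. Apply this with $\log\log Y=1.04^i$ for large $i$, and with $Y=Z$. Given $\delta>0$, we obtain a $Y_0$ such that all $n$ outside a set of upper density at most $\delta$ satisfy
\begin{equation}\label{normal}
\omega(n,Y)\leq1.1\log\log Y\qquad\text{for all }Y\geq Y_0 .
\end{equation}

Let $\mathcal P$ be the set of $\fp$ with $\omega(n_1)+\omega(n_2)\leq1.1\log\log(p^d)+d$. If $n$ satisfies \eqref{normal}, then every $\fp$ dividing $a^n-1$ with $p\geq Y_0$ lies in $\mathcal P$. Since $0.55\log2<2/5$, each $\fp\in\mathcal P$ satisfies
\[
\frac1{n_1n_2}\ll(\log p)^{2/5}\prod_{i=1}^2\frac{2^{-\omega(n_i)/2}}{n_i}
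\ll\sum_{i=1}^2\frac{2^{-\omega(n_i)}\log p}{n_i^2(\log2n_i)^{3/5}} .
\]
By \eqref{count}, it follows that
\[
\sum_{\fp\in\mathcal P}\frac1{\operatorname{lcm}(n_1,n_2)}\ll\sum_{j\geq1}\frac{2^{-\omega(j)}}{j(\log2j)^{3/5}} .
\]
The last series converges by partial summation, since comparison with the Euler product gives $\sum_{j\leq Z}2^{-\omega(j)}/j\ll(\log Z)^{1/2}$.

Choose $Y_1\geq Y_0$ so that the terms on the left with $p>Y_1$ sum to less than $\delta$. Then, outside a set of $n$ of upper density at most $2\delta$, the ideal $J_k(a^n-1)$ is supported above primes $p\leq Y_1$. Outside a further set of upper density at most $\delta$, the numbers $\ord_p(n)$ for $p\leq Y_1$ are bounded, and then $N(J_k(a^n-1))$ is bounded by \eqref{fixed}. As $\delta$ is arbitrary, (b) follows.
\end{proof}

\begin{exm}
Let $k=\Q(i)$. For $a=2+i$ we have $x_\sigma=5$ and $y_\sigma=(2-i)/(2+i)$, and neither is congruent to $1$ modulo an inert prime. So if $n$ is an odd prime, no prime $p\equiv3\pmod4$ divides $(2+i)^n-1$.

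On the other hand, let $f(x)=1-x$ and $u=1+pi$, with $p\equiv3\pmod4$ prime. Condition (b) of Theorem~\ref{main} fails, while $N(J_k(f(u)))=p^2$ and $M(u)=p^2+1$. So the finite rank hypothesis cannot be dropped.
\end{exm}

\section{Elliptic Curves}\label{ell}

Both parts of the argument have elliptic counterparts. We use the notation below, and for simplicity we omit the primes above $S$ from all sets of primes in this section.

\medskip
\noindent
\begin{tabular}{lp{4.2in}}
$E$ & An elliptic curve $y^2=x^3+a_4x+a_6$ with $a_4,a_6\in\cO_k$\\
$R$ & The ring $\End_k(E)$\\
$L$ & A finite Galois extension of $k$\\
$S$ & The rational primes that ramify in $L$ or lie below a prime dividing $2(4a_4^3+27a_6^2)$\\
$\lambda_\fp(P)$ & $\max\{0,-\frac12\ord_\fp x(P)\}$, with $\lambda_\fp(O)=\infty$\\
$h_\Sigma(P)$ & $[F:\Q]^{-1}\sum_{\fp\in\Sigma}\lambda_\fp(P)\log N(\fp)$, for $P\in E(F)$ and a set $\Sigma$ of primes of $F$\\
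$\hat h$ & The canonical height; $h_\Sigma(P)\leq\hat h(P)+O(1)$ for $P\neq O$
\end{tabular}
\medskip

\begin{thm}\label{ellpower}
Let $\sigma\in\Gal(L/k)$, let $P\in E(L)$ have infinite order, and let $\rho$ be the rank of $R[\sigma]P$ over $\Z$. Then for all $n\geq1$ and $\epsilon>0$,
\[
h_{\Sigma_\sigma}(nP)\leq C\,n^{4/\rho+\epsilon}(\hat h(P)+1),
\]
where $C$ is effectively computable in terms of $E$, $[L:k]$ and $\epsilon$.
\end{thm}

Since $\hat h(nP)=n^2\hat h(P)$, this saves a power whenever $\rho\geq3$. If $R\neq\Z$ and $P,\sigma(P)$ are independent over $R$, then $\rho\geq4$, and the bound is again about the square root of the height.

\begin{proof}
Let $t$ be the order of $\sigma$ and let $A=R[X]/(X^t-1)$. From a fixed $\Z$-basis of $A$, select $\rho$ elements that send $P$ to independent points. By the box principle, each ideal $\fa$ of index at most $n^2$ contains a nonzero combination $g(\fa)$ of these elements with integer coefficients of absolute value at most $n^{2/\rho}$. Then $g(\fa)P\neq O$ and $\hat h(g(\fa)P)\ll n^{4/\rho}\hat h(P)$.

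Let $\fP\in\Sigma_\sigma$ satisfy $s=\lambda_\fP(nP)>0$. For $j\geq1$, the kernel of reduction modulo $\fP^j$ is $E_j=\{Q\in E(L):\lambda_\fP(Q)\geq j\}$, and it is an $A$-module. Since $\fP$ is odd and unramified, the formal logarithm gives $\lambda_\fP(nQ)=\lambda_\fP(Q)+\ord_\fP(n)$ for $Q\in E_1$. The ideal $\fa=\{g\in A:gP\in E_1\}$ contains $n$. It has index at most $n^2$, because $A/\fa$ embeds in the $n$-torsion of the reduced curve. As $ng(\fa)P\in E_s$, we get
\[
s\leq\lambda_\fP(g(\fa)P)+\ord_\fP(n).
\]
Sum over $\fP$, and count the possible $\fa$ by Lemma~\ref{ideals}.
\end{proof}

For groups of finite rank we replace Lemma~\ref{cz} by the following consequence of Theorem 1.2 of the recent preprint \cite{Le2}, applied to $E\times E$. It is used only in Theorem~\ref{ellmain}.

\begin{thm}[Levin]\label{levin}
Suppose that $E$ has no complex multiplication, and let $\epsilon>0$. For linearly independent $Q,Q'\in E(L)$,
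\[
\sum_\fP\min\{\lambda_\fP(Q),\lambda_\fP(Q')\}\log N(\fP)\leq\epsilon(\hat h(Q)+\hat h(Q'))+O(1).
\]
\end{thm}

\begin{thm}\label{ellmain}
Suppose that $E$ has no complex multiplication. Let $\Gamma$ be the group of points of $E(\Qbar)$ with a positive multiple in $E(L)$. Let $\Delta(P)$ be the set of primes of $k(x(P))$ of residue degree greater than one over $k$. For every $\epsilon>0$ there is a constant $C$ such that all $P\in\Gamma$ of infinite order satisfy
\[
h_{\Delta(P)}(P)\leq\epsilon\,\hat h(P)+\frac{C}{[k(P):\Q]} .
\]
\end{thm}

\begin{proof}
We first find $e\geq1$ with $eP\in E(L)$ and $e^2\ll[L(P):L]$. Write $\Gamma=\Q^r\oplus E_{\rm tors}$, with $\Z^r$ a subgroup of finite index in $E(L)$. The automorphisms of $\Gamma$ fixing $\Z^r$ pointwise are the maps
\[
(v,T)\mapsto(v,gT+\phi(v)),\quad g\in\Aut(E_{\rm tors}),\ \ \phi\in\Hom(\Q^r/\Z^r,E_{\rm tors}).
\]
By Serre \cite{Se}, the image of $\Gal(\Qbar/L)$ in $\Aut(E_{\rm tors})$ has finite index. By Kummer theory (\cite{Ri}, \cite[Theorem 1]{Be}), the image of $\Gal(\Qbar/L(E_{\rm tors}))$ in $\Hom(\Q^r/\Z^r,E_{\rm tors})$ has finite index. So the Galois image has finite index in the whole group. Let $P=(v,T)$, let $q$ be the order of $v$ modulo $\Z^r$, and let $n$ be the order of $qT$. The orbit of $P$ under the whole group has $q^2n^2\prod_{\ell\mid n}(1-\ell^{-2})\geq(qn)^2/2$ elements. Hence we may take $e=qn$. Put $Q=eP$.

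The formal group of $E$ in the parameter $z=-x/y$ has $[-1](z)=-z$. Also $z^2\in k(x)$, and $x$ is a Laurent series in $z^2$ over $\cO_k$. Consider a prime $\fQ$ of $L(P)$ with $\lambda_\fQ(P)>0$, lying above $\fP$ in $L$ and $\fp$ in $k$. If $x(Q)\in k_\fp$, then Lemma~\ref{local} shows that $k_\fp(x(P))/k_\fp$ is totally ramified. So if $\fQ\in\Delta(P)$, then $\fP\in\Sigma_\sigma$ for some $\sigma\in\Gal(L/k)$ with $\sigma(Q)\neq\pm Q$.

Extend $\ord_\fP$ to $\Qbar$. The conjugates of $P$ over $L$ that reduce to $O$ give distinct roots of $[e](X)-z(Q)$. By Weierstrass preparation, the valuations of these roots sum to at most $\lambda_\fP(Q)$. Therefore
\[
[L(P):L]\,h_{\Delta(P)}(P)\leq\sum_{\sigma(Q)\neq\pm Q}h_{\Sigma_\sigma}(Q).
\]
At $\fP\in\Sigma_\sigma$ we have $\lambda_\fP(Q)=\lambda_\fP(\sigma(Q))$. If $Q$ and $\sigma(Q)$ are independent, Theorem~\ref{levin} gives $h_{\Sigma_\sigma}(Q)\leq\epsilon\hat h(Q)+O(1)$. If they are dependent, then, since their heights agree, one of $\sigma(Q)\pm Q$ is a nonzero torsion point $T'\in E(L)$. In that case $h_{\Sigma_\sigma}(Q)\leq h_{\Sigma_\sigma}(T')=O(1)$.

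Finally, $\hat h(Q)=e^2\hat h(P)\ll[L(P):L]\,\hat h(P)$ and $[L(P):L]\gg[k(P):\Q]$. Dividing by $[L(P):L]$ and rescaling $\epsilon$ completes the proof.
\end{proof}

\end{document}
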